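# Boundary dents by polynomial interpolation: a short proof of the Ciucu–Krattenthaler theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler compared the number of domino tilings of an Aztec diamond with two boundary dents to that of the whole diamond. The ratio is asymptotic to a Delannoy number if the segment joining the dents misses the inscribed circle, and is negligible against that number if the segment crosses the circle. We give a short proof from first principles. The ratios are the coefficients of a Taylor polynomial of the Delannoy generating function, and the transition follows by comparing a series with a shift of itself. The same method proves their theorem for hexagons, where the normalized ratio is exactly an urn probability.

## 1. Introduction

### The theorems

Write $M(\cdot)$ for the number of tilings of a region, or of perfect matchings of a graph. The Aztec diamond $AD_n$ consists of the unit squares with centres $(X,Y)\in(\mathbb Z+\frac12)^2$ such that $|X|+|Y|\le n$. For $1\le i,j\le n$, obtain $AD_n^{i,j}$ by deleting the $i$th square on the southwestern side and the $j$th square on the southeastern side, both counted from the bottom. Throughout,
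$$x=i-1,\qquad y=j-1.$$
Put $R_n(x,y)=M(AD_n^{i,j})/M(AD_n)$. The Delannoy number $D(x,y)$ counts paths from $(0,0)$ to $(x,y)$ with steps $(1,0),(0,1),(1,1)$.

**Theorem A** (Ciucu–Krattenthaler [CK, Theorems 2.1 and 2.2]).

(a) For $0\le x,y<n$,
$$R_n(x,y)=\sum_{k=0}^{n-1}\binom kx\binom ky2^{-k-1}.$$

(b) For fixed $x,y$, we have $R_n(x,y)\to D(x,y)$ as $n\to\infty$.

(c) Let $n\to\infty$ with $i/n\to\xi$ and $j/n\to\eta$, where $0<\xi,\eta<1$. Then $R_n(x,y)/D(x,y)$ tends to $1$ if the segment $[(\xi,0),(0,\eta)]$ lies outside the circle inscribed in the unit square, and to $0$ if it crosses that circle.

For the lozenge analogue, let $H$ be the hexagon on the triangular lattice with sides $a,b,c,a,b,c\ge1$, clockwise from the top. For $1\le i\le a$ and $1\le j\le b$, obtain $H^{i,j}$ by deleting the $i$th unit triangle along the top side and the $j$th along the northeastern side, both counted from the common corner.

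**Theorem B.**

(a) Draw $b+c-1-y$ balls without replacement from an urn with $a+c-1-x$ blue and $b+x$ red balls. If $Z$ is the number of blue balls drawn, then
$$\frac{M(H^{i,j})}{\binom{x+y}{y}M(H)}=\Pr(Z\ge c).\tag{1}$$

(b) ([CK, Theorem 5.2].) Let $n\to\infty$ with $(a,b,c,i,j)/n\to(A,B,C,\xi,\eta)$, where $0<\xi<A$, $0<\eta<B$ and $C>0$. Then (1) tends to $1$ if the segment joining the limiting dents lies outside the ellipse inscribed in the limiting hexagon, and to $0$ if it crosses that ellipse.

### Previous proofs

Formula A(a) has at least three proofs.

- Chhita and Young [CY, §3] obtained it as a generating function. They derive a recurrence in $n$ by urban renewal and solve it.
- Saikia [S, Proposition 4.9] proved an equivalent formula by induction, using Kuo condensation.
- Ciucu and Krattenthaler encode tilings as non-intersecting paths and apply the Lindström–Gessel–Viennot theorem. They then factor and invert the Delannoy matrix, and pass to the dented region by Ciucu's complementation theorem.

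The formula can also be extracted from the full inverse Kasteleyn matrix of the Aztec diamond, computed in [H] and [CJY].

In [CK], A(b) uses a quoted series for $D(x,y)$, and A(c) is proved by Laplace's method with Stirling expansions. The transition is an instance of Sportiello's two-refined tangent method. Debin and Ruelle [DR] treated a variant, with path endpoints outside the diamond, by an LU decomposition and a saddle point analysis; see also [R].

The proof of B(b) in [CK] starts from a ${}_3F_2$ formula of Ciucu and Fischer [CF, Proposition 3], itself proved by condensation and computer-assisted use of contiguous relations. It continues with a hypergeometric transformation and a second Laplace analysis.

### What is new

The contribution is the proof. Its only combinatorial input is the classical fact that a signed adjacency determinant counts matchings [K, P]. We prove the case we need in §2, so no result on tilings is assumed, not even the values of $M(AD_n)$ or $M(H)$.

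It is standard that dent ratios are boundary entries of the inverse of this matrix $K$. Chhita and Young also write $KK^{-1}=I$ as a recurrence for generating functions, but they import the boundary entries from urban renewal. Our observation is that **a degree bound determines the boundary entries at once**. This has three effects.

1. A(a) and A(b), including the series for $D(x,y)$, come from one Taylor expansion. There is no path bijection, graph transformation or induction on regions, and no formula has to be guessed.
2. A(c) follows from two inequalities valid for finite $n$. No binomial coefficient or Delannoy number is estimated.
3. The hexagon needs one interpolating polynomial and Chebyshev's inequality. These replace both the Ciucu–Fischer formula and its asymptotic analysis.

Padé approximants, including Taylor polynomials, appear in the enumeration of different subregions of diamonds and hexagons by Charlier and Claeys [CC].

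The proof of Theorem A occupies §§2–3, and §4 proves Theorem B. The optional §5 gives sharp asymptotics for the diamond and treats the tangent case, which Theorem A omits. I have not seen that case or the probabilistic form (1) in the literature.

## 2. Dents and a linear equation

Let $G$ be a finite graph whose vertices lie in layers $0,1,2,\dots$. Assume that:

- the vertices of each layer occupy consecutive integer positions $p(\cdot)$;
- edges join consecutive layers;
- edges do not cross, that is, two disjoint edges between the same two layers have their ends in the same order in both.

Colour the even layers black and the odd layers white. For $w$ white and $v$ black, put
$$K(w,v)=\begin{cases}1&\text{if $v$ is a neighbour of $w$ in the next layer},\\ (-1)^{p(w)-p(v)}&\text{if $v$ is a neighbour of $w$ in the previous layer},\\ 0&\text{otherwise.}\end{cases}$$

**Lemma.** Suppose $M(G)>0$, and let $w$ be the first vertex of a white layer. Then $Kf=\delta_w$ has a unique solution $f$, and
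$$\frac{M(G-v-w)}{M(G)}=|f(v)|\qquad\text{for every $v$ in layer }0.$$

*Proof.* Order the vertices of each colour by layer, then by position. The nonzero terms of $\det K$ correspond to the perfect matchings. We show that these terms all have the same sign.

Given a matching, call a vertex *backward* if its partner is in the previous layer, and *forward* otherwise. Let $S$ be the sum of the positions of the backward vertices. The number $d_l$ of backward vertices in layer $l$ does not depend on the matching, because $d_0=0$ and $d_l+d_{l+1}$ is the size of layer $l$.

Two matching edges form no inversion if they join the same two layers or meet no common layer. Otherwise they meet one common layer, in a forward and a backward vertex, and they form an inversion exactly when the forward vertex comes first. So a layer starting at position $e$, with backward vertices at $p_1<\dots<p_d$, contributes $\sum_{h=1}^d(p_h-e-h+1)$ inversions. The sign of the permutation is therefore a constant times $(-1)^S$.

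The entry of $K$ on a matching edge is $(-1)^{p(\text{black end})+p(\text{backward end})}$. So the product of the entries is also a constant times $(-1)^S$. Hence $|\det K|=M(G)$.

This argument does not need the positions in layer $0$ to be consecutive. It therefore applies to $G-v-w$, whose matrix is $K$ without row $w$ and column $v$. Cramer's rule finishes the proof. ∎

## 3. Proof of Theorem A

### Parts (a) and (b)

Tilings of $AD_n$ are perfect matchings of the adjacency graph of its squares. At least one exists, since all dominoes can be horizontal.

Label the square with centre $(X,Y)$ by $(n+X+Y,\;n-X+Y)$. The labels are the points of $\{0,\dots,2n\}^2$ with odd coordinate sum, namely
$$v_{r,p}=(2r,2p+1)\quad(0\le r\le n,\ 0\le p<n),$$
$$w_{r,p}=(2r+1,2p)\quad(0\le r<n,\ 0\le p\le n).$$
Adjacent squares differ by $(\pm1,\pm1)$. Take the first coordinate as the layer and $p$ as the position. The dents are $v_{0,x}$ and $w_{y,0}$, so the Lemma applies.

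Let $f$ solve $Kf=\delta_{w_{y,0}}$. Write $f_{r,p}=f(v_{r,p})$, with $f_{r,-1}=f_{r,n}=0$. Then $R_n(x,y)=|f_{0,x}|$, and
$$(Kf)(w_{r,p})=f_{r,p}-f_{r,p-1}+f_{r+1,p}+f_{r+1,p-1}.$$
In terms of the polynomials $F_r(s)=\sum_{p=0}^{n-1}f_{r,p}s^p$, the equation for $f$ reads
$$(1-s)F_r+(1+s)F_{r+1}=\delta_{r,y}\qquad(0\le r<n).$$
Solve for $F_r$ and substitute successively:
$$F_0=(-1)^y g+\Big(-\frac{1+s}{1-s}\Big)^nF_n,\qquad\text{where}\quad g(s)=\frac{(1+s)^y}{(1-s)^{y+1}}.$$
The term containing $F_n$ vanishes to order at least $n$ at $s=-1$, and $\deg F_0<n$. So **$(-1)^yF_0$ is the Taylor polynomial of $g$ at $s=-1$ of order $n-1$.**

The expansions of $g$ at $0$ and at $-1$ are
$$g(s)=\sum_{x\ge0}D(x,y)s^x=\sum_{k\ge0}\binom ky\frac{(1+s)^k}{2^{k+1}}.\tag{2}$$
The first holds because a Delannoy path of height $y$ consists of $y$ rising steps, each contributing $1+s$, and $y+1$ possibly empty horizontal runs, each contributing $1/(1-s)$. The second is the binomial series $\sum_k\binom ky z^k=z^y/(1-z)^{y+1}$ at $z=(1+s)/2$.

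Put $t_k=\binom kx\binom ky2^{-k-1}$. Take the coefficient of $s^x$, first in the Taylor polynomial and then in (2), whose last series converges uniformly on the disc $|s|\le\frac12$. We get
$$R_n(x,y)=\sum_{0\le k<n}t_k,\qquad D(x,y)=\sum_{k\ge0}t_k.\tag{3}$$
This proves (a) and (b).

### Part (c)

Write $z_+=\max(z,0)$. For $k\ge1$,
$$t_{k-1}=q_kt_k,\qquad\text{where}\quad q_k=2\Big(1-\frac xk\Big)_+\Big(1-\frac yk\Big)_+.\tag{4}$$
The factor $q_k$ is nondecreasing in $k$. For $1\le m<n$, applying (4) $m$ times therefore gives
$$t_k\le q_{n+m}^m\,t_{k+m}\quad(k<n),\qquad\qquad q_{n-m}^m\,t_k\le t_{k-m}\quad(k\ge n).$$
Sum over $k$ and use (3):
$$\frac{R_n}{D}\le q_{n+m}^m,\qquad\qquad q_{n-m}^m\Big(1-\frac{R_n}{D}\Big)\le1.\tag{5}$$

For fixed $m$, both $q_{n+m}$ and $q_{n-m}$ tend to $q:=2(1-\xi)(1-\eta)$. Hence, for every $m$,
$$\limsup_{n\to\infty} \frac{R_n}{D}\le q^m,\qquad\qquad \limsup_{n\to\infty}\Big(1-\frac{R_n}{D}\Big)\le q^{-m}.$$
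Since $0\le R_n/D\le1$, letting $m\to\infty$ shows that $R_n/D\to0$ if $q<1$, and $R_n/D\to1$ if $q>1$.

Finally, the segment is the intersection of the unit square with the line $\eta X+\xi Y=\xi\eta$. The distance from this line to $(\frac12,\frac12)$ is $(\xi+\eta-2\xi\eta)/(2\sqrt{\xi^2+\eta^2})$, and
$$(\xi+\eta-2\xi\eta)^2-(\xi^2+\eta^2)=2\xi\eta\,(q-1).$$
So the segment lies outside the circle exactly when $q>1$, and crosses it exactly when $q<1$. ∎

## 4. Proof of Theorem B

### Part (a)

**Coordinates.** Number the horizontal lattice lines $r=0,\dots,b+c$ from the top. Give the unit segments on each line consecutive positions, increasing leftwards. Normalize them so that the top side has positions $0,\dots,a-1$ and a unit step southwest preserves position. The segments of line $r$ that lie in $H$ have positions
$$I_r=\{p:\ \max(-r,-b)\le p\le\min(a-1,\ a+c-1-r)\}.$$

Let $v_{r,p}$ be the down-pointing triangle whose top is segment $p$ of line $r$. Let $w_{r,p}$ be the up-pointing triangle whose base is segment $p$ of line $r+1$. For $0\le r<b+c$, layer $2r$ consists of the $v_{r,p}$ with $p\in I_r$, and layer $2r+1$ of the $w_{r,p}$ with $p\in I_{r+1}$.

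The dents are $v_{0,x}$ and $w_{y,-y-1}$, and the latter is first in its layer. Also $M(H)>0$, since $H$ splits into three parallelograms. So the Lemma applies, with
$$(Kf)(w_{r,p})=f_{r,p}-f_{r,p+1}+f_{r+1,p},\tag{6}$$
where terms belonging to triangles outside $H$ are omitted. The omitted terms, along the bottom, northwestern and northeastern sides respectively, are
$$f_{b+c,p},\qquad f_{r,a}\ \ (0\le r<c),\qquad f_{r,-r-1}\ \ (0\le r<b).\tag{7}$$

**An interpolating polynomial.** Put $N=a+b+c-1$ and $d=b+c-1-y$, and define
$$\pi(z)=\binom Nd^{-1}\sum_{l=c}^{d}\binom{a+c-1-z}{l}\binom{b+z}{d-l},\qquad P(z)=\binom{z+y}{y}\pi(z).$$
These are polynomials, and $\deg P\le d+y<b+c$.

For integers $-b\le z\le a+c-1$, the value $\pi(z)$ is the probability of getting at least $c$ blue balls in $d$ draws from $a+c-1-z$ blue and $b+z$ red balls. It is $0$ when $z\ge a$, because there are fewer than $c$ blue balls. It is $1$ when $z\le-y-1$, because there are at most $d-c$ red balls. Since $\binom{z+y}y$ vanishes at $z=-y,\dots,-1$, it follows that
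$$P(z)=0\quad(z=a,\dots,a+c-1),\qquad P(z)=\binom{z+y}y\quad(z=-b,\dots,-1).\tag{8}$$

**The solution.** Set $f_{r,p}=\Delta^rP(p)$ for all $r\ge0$ and $p\in\mathbb Z$, where $\Delta P(z)=P(z+1)-P(z)$. With no terms omitted, the right side of (6) is then zero. We evaluate the omitted terms (7), using that $\Delta^rP(p)$ depends only on $P(p),\dots,P(p+r)$.

- We have $f_{b+c,p}=0$, since $\deg P<b+c$.
- For $r<c$ we have $f_{r,a}=0$, by (8).
- For $r<b$, (8) shows that $f_{r,-r-1}$ is the value of $\Delta^r\binom{z+y}{y}$ at $z=-r-1$. This is $0$ for $r>y$ and $\binom{y-r-1}{y-r}$ for $r\le y$. Thus $f_{r,-r-1}=\delta_{r,y}$.

Hence the restriction of $f$ to $H$ satisfies $Kf=-\delta_{w_{y,-y-1}}$. By the Lemma,
$$\frac{M(H^{i,j})}{M(H)}=|P(x)|=\binom{x+y}y\pi(x),$$
which is (1).

### Part (b)

The draws are pairwise nonpositively correlated, so $\operatorname{Var}Z\le d/4=O(n)$. Since $\mathbb EZ=d\,(a+c-1-x)/N$,
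$$\frac{\mathbb EZ-c}{n}\longrightarrow\frac{\theta}{A+B+C},\qquad\text{where}\quad\theta=(A-\xi)(B-\eta)-C(\xi+\eta).$$
By Chebyshev's inequality, $\Pr(Z\ge c)$ tends to $1$ if $\theta>0$, and to $0$ if $\theta<0$.

It remains to interpret the sign of $\theta$. Take oblique coordinates $X,Y$ along the two dented sides, with origin at their common corner. The limiting hexagon is
$$0\le X\le A+C,\qquad 0\le Y\le B+C,\qquad -B\le X-Y\le A.$$
On the inscribed ellipse, $\lambda X+\mu Y$ ranges over an interval with midpoint $L/2$, where $L=(A+C)\lambda+(B+C)\mu$. The squared length of this interval is a quadratic form in $(\lambda,\mu)$. By tangency, its values at $(1,0)$, $(0,1)$, $(1,-1)$ are $(A+C)^2$, $(B+C)^2$, $(A+B)^2$. The form is therefore $L^2-4AB\lambda\mu$.

So the line $\lambda X+\mu Y=1$ misses or crosses the ellipse according as
$$(L-2)^2-(L^2-4AB\lambda\mu)$$
is positive or negative. The segment joining the dents is the part of this line inside the hexagon, for $(\lambda,\mu)=(1/\xi,1/\eta)$. The displayed quantity then equals $4\theta/(\xi\eta)$. ∎

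## 5. Complement: sharp asymptotics and the tangent case

Nothing above depends on this section. It shows that (4) also gives finer information. Let $\Phi$ be the standard normal distribution function.

**Proposition.** In the setting of Theorem A(c), put $q=2(1-\xi)(1-\eta)$ and
$$\kappa=x+y+\sqrt{x^2+y^2},\qquad \sigma=\frac{\kappa}{\sqrt2\,(x^2+y^2)^{1/4}}.$$

(i) If $q\ne1$, the convergence in A(c) is exponentially fast in $n$.

(ii) If $q<1$, then $R_n(x,y)\sim t_{n-1}/(1-q)$.

(iii) For every value of $q$, we have $D(x,y)\sim\sqrt{2\pi}\,\sigma\,t_{\lfloor\kappa\rfloor}$ and
$$\frac{R_n(x,y)}{D(x,y)}=\Phi\Big(\frac{n-\kappa}{\sigma}\Big)+o(1).$$

*Proof.* (i) Take $m=\lfloor\varepsilon n\rfloor$ in (5). For small fixed $\varepsilon>0$, the limits of $q_{n\pm m}$ lie strictly on the same side of $1$ as $q$.

(ii) The ratio $t_{n-1-l}/t_{n-1}=q_{n-1}\cdots q_{n-l}$ tends to $q^l$ for fixed $l$. For large $n$ it is at most $((1+q)/2)^l$ for all $l<n$. Sum over $l$ by dominated convergence.

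(iii) Regard $q_k$ as a function of real $k$. Direct calculation shows that $\log q_k$ has value $0$ and derivative $\sigma^{-2}$ at $k=\kappa$. Its second derivative is $O(n^{-2})$ for $k=\kappa+O(\sqrt n)$, and $\sigma^2$ has order $n$. Put $k_0=\lfloor\kappa\rfloor$. Uniformly for $h=O(\sqrt n)$, we get $\log q_{k_0+h}=h/\sigma^2+O(1/n)$. By (4),
$$\log\frac{t_{k_0+h}}{t_{k_0}}=-\frac{h^2}{2\sigma^2}+O(n^{-1/2}).$$

Since $q_k$ is nondecreasing, $\log t_k$ is concave on the range where $t_k>0$. Set $t_k=0$ for $k<0$. For large $n$, the estimate at $h=\pm\lceil\sigma\rceil$ then gives $t_{k_0+h}/t_{k_0}\le e^{-|h|/(4\sigma)}$ for all $|h|\ge\sigma$.

By dominated convergence, the function $u\mapsto t_{k_0+\lfloor u\sigma\rfloor}/t_{k_0}$ tends to $e^{-u^2/2}$ in $L^1(\mathbb R)$. Integrate it over $\mathbb R$ and over $u<(n-k_0)/\sigma$, and use (3). ∎

In particular, suppose the segment is tangent to the circle, and that $i=\xi n+o(\sqrt n)$ and $j=\eta n+o(\sqrt n)$. Then $\kappa=n+o(\sqrt n)$, so the limit in Theorem A(c) is $\frac12$.
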